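# All divisors of a matrix with a given Smith form, and Morita invariance of stable range 1.5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a square matrix over a commutative elementary divisor domain, and let $\Phi$ be a Smith form. We list all left divisors of $A$ with Smith form $\Phi$, up to right associates and without repetition. There is no further restriction on the domain, on $A$ or on $\Phi$, and singular matrices are allowed. This solves the central problem of Shchedryk's monograph *Arithmetic of matrices over rings*, which obtains such lists in special cases. We also extend the monograph's theorem on stable range 1.5, from $2\times2$ matrices over commutative Bézout domains to $n\times n$ matrices over arbitrary rings. Stable range 1.5 turns out to be Morita invariant but not left–right symmetric.

## 1. Introduction

### 1.1. Divisors with a given Smith form

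An *elementary divisor domain* is a commutative domain $R$ over which every matrix has a Smith form. For $A,B\in M_n(R)$, we call $B$ a *left divisor* of $A$ if $A=BC$ for some $C\in M_n(R)$. The matrices $B$ and $BV$, with $V\in GL_n(R)$, are *right associates*.

The main problem of [16], which is attributed there to Borevich, is to describe up to right associates the left divisors of $A$ with a given Smith form $\Phi=\operatorname{diag}(\varphi_i)$. Let $PAQ=E=\operatorname{diag}(\varepsilon_i)$ be the Smith form of $A$, and put
$$\mathbf L(E,\Phi)=\{X\in GL_n(R): XE\in\Phi M_n(R)\},\qquad \mathbf G_\Phi=\{H\in GL_n(R):H\Phi\in\Phi\, GL_n(R)\}.$$
By [16, Theorem 4.6], the problem is to find a set $\mathbf W(E,\Phi)$ of representatives for the cosets $\mathbf G_\Phi X$ in $\mathbf L(E,\Phi)$. The best results I know are the following.

1. For nonsingular $E$ and $\Phi$ with $\Phi\mid E$, the *Kazimirskii set*, a set of lower unitriangular matrices, represents distinct cosets. It represents all cosets if and only if, for each $i$, every nonunit divisor of $\varphi_i/\varphi_{i-1}$ has a nonunit common divisor with $\varphi_i/(\varphi_i,\varepsilon_{i-1})$. See [16, Theorems 5.6–5.8] and [14].
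2. Over Bézout domains of stable range 1.5, and for nonsingular $\Phi$, there is a complete list with repetitions [16, Corollary 5.1].
3. Canonical representatives are known for nonsingular matrices with a "standard $\Phi$-skeleton" [16, Theorem 7.5]. They are also known for $\Phi=\operatorname{diag}(1,\dots,1,\varphi)$ over Bézout domains of stable range 1.5 [16, Theorem 7.9].
4. Over a principal ideal domain one can work one prime at a time, using Birkhoff's parametrization of the subgroups of a finite abelian $p$-group [2]; see also [6]. This needs factorization into primes, which elementary divisor domains lack in general.

**Theorem A** (Section 2) gives $\mathbf W(E,\Phi)$ for all $E$ and $\Phi$ over every elementary divisor domain. The divisors are indexed by triangular patterns of interlacing ring elements, together with parameters that satisfy explicit coprimality conditions. The matrix $E$ enters only through $n$ divisibility conditions on one edge of the pattern.

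Interlacing of invariant factors is due to Sá [11] and Thompson [12]. Over compact discrete valuation rings, Maglione and Voll [8] count lattices by the Smith forms of their intersections with a flag. We use the same invariants. The new points are a description of all submodules with given invariants that needs no primes (Lemmas 1 and 2), and its application to the divisor problem.

### 1.2. Stable range 1.5

For an associative ring $R$ with identity and $m\ge1$, consider the following condition.

> $(\mathrm{AS}_m)$ If $a_1R+\dots+a_mR+bR+cR=R$ and $c\neq0$, then there are $r_1,\dots,r_m\in R$ with $\sum_i(a_i+br_i)R+cR=R$.

Let $\operatorname{asr}(R)$ be the least $m$ for which this holds, or $\infty$ if there is none. Condition $(\mathrm{AS}_1)$ is Shchedryk's *stable range 1.5* [3, 15]. For related notions of almost stable range, see [1, 4, 9].

Shchedryk proved that a commutative Bézout domain $R$ has stable range 1.5 if and only if $M_2(R)$ does ([15], [16, Theorem 2.20]). I know of no extension of that theorem to larger matrices or to other rings.

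**Theorem B.** *Let $R$ be any associative ring with identity.*

1. *For every $n\geq 1$,*
$$\operatorname{asr}(M_n(R))=1+\left\lceil\frac{\operatorname{asr}(R)-1}{n}\right\rceil .$$
*In particular, $M_n(R)$ has stable range 1.5 if and only if $R$ does.*
2. *If $R$ has stable range 1.5, then so does $eRe$ for every idempotent $e$. Hence stable range 1.5 is Morita invariant.*
3. *There is a domain that does not have stable range 1.5, although its opposite ring does.*

Part 1 is the analogue of Vaserstein's formula for the Bass stable range [13]. That formula does not detect stable range 1.5. For instance, $\mathbb Z$ and $\mathbb Z+x\mathbb Q[[x]]$ both have Bass stable range 2, but only the first has stable range 1.5 [3]. Part 3 contrasts with the left–right symmetry of the Bass stable range [13].

## 2. The list of divisors

In Sections 2–4, $R$ is an elementary divisor domain. We write $(r_1,\dots,r_l)=1$ when the $r_i$ generate the unit ideal. As in [16], fix a set $Z(R)\ni0,1$ of representatives of the classes of associated elements. For each $a\ne0$, fix a set $K(a)$ of representatives of $R/aR$.

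A *type of length $k$* is a tuple $\Phi=(\varphi_1,\dots,\varphi_k)$ of elements of $Z(R)$ with $\varphi_1\mid\dots\mid\varphi_k$. We identify it with the corresponding diagonal matrix. Its rank $\operatorname{rk}\Phi$ is the number of its nonzero entries. All Smith forms are normalized to be types.

### One step

Let $\Psi$ and $\Phi$ be types of lengths $k-1$ and $k$, and let $s=\operatorname{rk}\Psi$. Write $\Psi\prec\Phi$ in either of the following cases:

- **(a)** $\Phi=(\psi_1,\dots,\psi_{k-1},0)$;
- **(b)** $\operatorname{rk}\Phi=s+1$, and $\varphi_i\mid\psi_i\mid\varphi_{i+1}$ for $1\le i\le s$.

For $\Psi\prec\Phi$ we define a parameter set $Y(\Psi,\Phi)$, and a column $w(\eta)\in R^k$ for each $\eta\in Y(\Psi,\Phi)$.

In case (a), $Y(\Psi,\Phi)$ has one element, and $w(\eta)=0$.

In case (b), put
$$\alpha_i=\frac{\psi_i}{\varphi_i},\qquad \beta_i=\frac{\varphi_{i+1}}{\psi_i},\qquad a_i=\alpha_1\cdots\alpha_i\qquad(1\le i\le s),$$
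$$d_i=\varphi_1\beta_1\cdots\beta_{i-1}=\frac{\varphi_1\cdots\varphi_i}{\psi_1\cdots\psi_{i-1}}\qquad(1\le i\le s+1).$$
Note that $\psi_i=a_id_i$ for $i\le s$. The set $Y(\Psi,\Phi)$ consists of the pairs $\eta=(y,z)$ with the following two properties.

- The tuple $y$ lies in $K(a_1)\times\dots\times K(a_s)$ and satisfies
$$(\alpha_i,\;y_i,y_{i+1},\dots,y_j,\;\beta_j)=1\qquad\text{for all }1\le i\le j\le s. \tag{1}$$
- The tuple $z=(z_{s+1},\dots,z_k)\in R^{k-s}$ satisfies $(z_{s+1},\dots,z_k)=1$ and $z_k\in Z(R)\setminus\{0\}$.

Set
$$w(\eta)=(d_1y_1,\dots,d_sy_s,\;d_{s+1}z_{s+1},\dots,d_{s+1}z_k)^T.$$
If $\Phi$ is nonsingular, then $z=(1)$, so $y$ is the only parameter. The set $Y(\Psi,\Phi)$ is never empty: take $y_i\equiv1\pmod{a_i}$ and $z=(0,\dots,0,1)$.

In both cases, let $N(\eta)$ be the $k\times k$ matrix with columns $\psi_1e_1,\dots,\psi_{k-1}e_{k-1},w(\eta)$. Lemma 2 below shows that its Smith form is $\Phi$. For each triple $(\Psi,\Phi,\eta)$, fix one transforming matrix $U(\eta)\in GL_k(R)$, so that
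$$N(\eta)R^k=U(\eta)\Phi R^k. \tag{2}$$
Any choice will do.

### Patterns

A *pattern* is a sequence $\Gamma=(\Gamma_1,\dots,\Gamma_n)$ of types $\Gamma_k=(\gamma_{k1},\dots,\gamma_{kk})$ such that $\Gamma_{k-1}\prec\Gamma_k$ for all $k$. Here $\Gamma_0$ is the empty type. Put
$$Y(\Gamma)=\prod_{k=1}^nY(\Gamma_{k-1},\Gamma_k).$$
For $\eta=(\eta_1,\dots,\eta_n)\in Y(\Gamma)$, put
$$T(\Gamma,\eta)=\bigl(U(\eta_1)\oplus I_{n-1}\bigr)\bigl(U(\eta_2)\oplus I_{n-2}\bigr)\cdots U(\eta_n)\in GL_n(R).$$

**Theorem A.** *Let $R$ be an elementary divisor domain. Let $A\in M_n(R)$ have Smith form $PAQ=E=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_n)$, and let $\Phi$ be any type of length $n$. Let $\Omega(E,\Phi)$ be the set of pairs $(\Gamma,\eta)$ in which $\Gamma$ is a pattern, $\eta\in Y(\Gamma)$, and*
$$\Gamma_n=\Phi,\qquad \gamma_{kk}\mid\varepsilon_k\quad(1\le k\le n).$$

1. *For each $(\Gamma,\eta)\in\Omega(E,\Phi)$, the matrix $P^{-1}T(\Gamma,\eta)\Phi$ is a left divisor of $A$ with Smith form $\Phi$.*
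2. *Every left divisor of $A$ with Smith form $\Phi$ is a right associate of $P^{-1}T(\Gamma,\eta)\Phi$ for exactly one $(\Gamma,\eta)\in\Omega(E,\Phi)$.*
3. *The matrices $T(\Gamma,\eta)^{-1}$, for $(\Gamma,\eta)\in\Omega(E,\Phi)$, represent each coset $\mathbf G_\Phi X$ in $\mathbf L(E,\Phi)$ exactly once.*

Taking $A=0$ and $P=I$ gives a canonical form $T(\Gamma,\eta)\Phi$ under right association for *every* matrix with Smith form $\Phi$. This is the kind of canonical form sought in Chapters 6 and 7 of [16].

## 3. Proof of Theorem A

We regard $R^k$ as the span of $e_1,\dots,e_k$ in $R^n$. We use three standard facts.

**(F1)** Every finitely generated submodule $L\subseteq R^k$ equals $U\Phi R^k$ for some $U\in GL_k(R)$ and a unique type $\Phi$, called the *type of $L$*. For existence, reduce a matrix whose columns generate $L$ to Smith form. For uniqueness, note that $\varphi_1\cdots\varphi_l$ generates the ideal of $l\times l$ minors of any such matrix. In particular, $L$ is free of rank $\operatorname{rk}\Phi$.

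**(F2)** If $L\subseteq R^n$ is finitely generated, then so is $L\cap R^k$. Indeed, the image of $L$ in $R^n/R^k$ is free by (F1), so $L\cap R^k$ is a direct summand of $L$.

**(F3)** The matrix $B$ is a left divisor of $A$ if and only if $AR^n\subseteq BR^n$. Two matrices $B,B'\in M_n(R)$ are right associates if and only if $BR^n=B'R^n$ [16, Theorem 1.11].

**Lemma 1.** *Let $s\ge0$, let $\psi_1\mid\dots\mid\psi_s$ and $\delta$ be nonzero elements of $R$, and let*
$$X=\begin{pmatrix}\psi_1&&&x_1\\&\ddots&&\vdots\\&&\psi_s&x_s\\&&&\delta\end{pmatrix}.$$
*Let $\Phi$ be a nonsingular type of length $s+1$. Define $\alpha_i,\beta_i,a_i,d_i$ in the fraction field of $R$ by the formulas of Section 2. Then $X$ has Smith form $\Phi$ if and only if all of the following hold:*

- *(i) $\varphi_i\mid\psi_i\mid\varphi_{i+1}$ for $1\le i\le s$;*
- *(ii) $\delta R=d_{s+1}R$, and $x_i=d_iy_i$ with $y_i\in R$ for $1\le i\le s$;*
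- *(iii) the elements $y_i$ satisfy (1).*

*Proof.* Up to sign, every nonzero $l\times l$ minor of $X$ has one of three forms:

- a product of $l$ of the $\psi$'s;
- $\delta$ times a product of $l-1$ of the $\psi$'s;
- $x_h$ times a product of $l-1$ of the $\psi$'s other than $\psi_h$.

The indices in each product are distinct, and every such expression occurs as a minor, up to sign. Within each form, the expression with the smallest possible indices divides the others. Hence the ideal of $l\times l$ minors is $\psi_1\cdots\psi_{l-1}J_l$. Here $J_{s+1}=\delta R$, and for $l\le s$ the ideal $J_l$ is generated by
$$\psi_l,\qquad \frac{\psi_l}{\psi_h}x_h\ \ (h<l),\qquad x_l,\dots,x_s,\qquad\delta .$$
Therefore $X$ has Smith form $\Phi$ if and only if
$$J_l=d_lR\qquad(1\le l\le s+1).\tag{3}$$

Assume (3). The generators show that $J_{l+1}\subseteq J_l$. Thus $\beta_l=d_{l+1}/d_l\in R$, that is, $\psi_l\mid\varphi_{l+1}$. Since $\psi_1\in J_1=\varphi_1R$, we have $\varphi_1\mid\psi_1$. For $l<s$, the generators also show that $(\psi_{l+1}/\psi_l)J_l\subseteq J_{l+1}$. Thus $\beta_l$ divides $\psi_{l+1}/\psi_l$, that is, $\varphi_{l+1}\mid\psi_{l+1}$. This proves (i). Statement (ii) follows from $x_l\in J_l$ and $J_{s+1}=\delta R$.

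It remains to show that, given (i) and (ii), condition (3) is equivalent to (iii). Let $l\le s$. Using $\psi_h=a_hd_h$, we get $J_l=d_lI_l$, where $I_l$ is generated by
$$\alpha_1\cdots\alpha_l,\qquad \alpha_{h+1}\cdots\alpha_l\,y_h\ \ (h<l),\qquad y_l,\qquad \beta_l\cdots\beta_{h-1}\,y_h\ \ (l<h\le s),\qquad\beta_l\cdots\beta_s .$$
So (3) says that no maximal ideal contains any of the ideals $I_l$.

Suppose a maximal ideal $\mathfrak m$ contains $\alpha_i,y_i,\dots,y_j,\beta_j$ for some $i\le j$. Each generator of $I_i$ is a multiple of one of these elements, so $I_i\subseteq\mathfrak m$.

Conversely, suppose $I_l\subseteq\mathfrak m$. Since $\mathfrak m$ contains the first and last generators, there are a largest $i\le l$ with $\alpha_i\in\mathfrak m$ and a smallest $j\ge l$ with $\beta_j\in\mathfrak m$. For $i\le h\le j$, the coefficient of $y_h$ in the list of generators lies outside $\mathfrak m$, so $y_h\in\mathfrak m$. Thus (1) fails for this pair $i,j$. ∎

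**Lemma 2.** *Let $\Psi$ and $\Phi$ be types of lengths $k-1$ and $k$. Let $\mathcal E(\Psi,\Phi)$ be the set of finitely generated submodules $L\subseteq R^k$ of type $\Phi$ with $L\cap R^{k-1}=\Psi R^{k-1}$. This set is empty unless $\Psi\prec\Phi$. If $\Psi\prec\Phi$, then $\eta\mapsto N(\eta)R^k$ is a bijection from $Y(\Psi,\Phi)$ to $\mathcal E(\Psi,\Phi)$.*

*Proof.* Put $s=\operatorname{rk}\Psi$ and $L_0=\Psi R^{k-1}$. Let $L$ be finitely generated with $L\cap R^{k-1}=L_0$. The last coordinates of the elements of $L$ form a principal ideal.

If this ideal is zero, then $L=L_0$, whose type in $R^k$ is $(\psi_1,\dots,\psi_{k-1},0)$. Otherwise $L=L_0+Rw$ with $w_k\ne0$, and $L$ has rank $s+1$. This proves the lemma when $\operatorname{rk}\Phi\ne s+1$. From now on, let $\operatorname{rk}\Phi=s+1$.

Every module $L_0+Rw$ with $w_k\ne0$ meets $R^{k-1}$ in $L_0$. Comparing last coordinates shows that two such modules satisfy
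$$L_0+Rw=L_0+Rw'\iff w'\in uw+L_0\text{ for some unit }u. \tag{4}$$

Write $(w_{s+1},\dots,w_k)=\delta z$, where the entries of $z$ generate the unit ideal. Some matrix in $GL_{k-s}(R)$ takes $z^T$ to $(1,0,\dots,0)^T$. Applying it to the last $k-s$ coordinates fixes $L_0$, because $L_0\subseteq R^s$. So the type of $L_0+Rw$ is the Smith form of the matrix $X$ of Lemma 1, with $x_i=w_i$, followed by zeros.

Lemma 1 now has two consequences. If $\mathcal E(\Psi,\Phi)$ is nonempty, then $\Psi\prec\Phi$. If $\Psi\prec\Phi$, then $N(\eta)R^k\in\mathcal E(\Psi,\Phi)$ for every $\eta\in Y(\Psi,\Phi)$.

*Surjectivity.* Let $L=L_0+Rw$ have type $\Phi$. By Lemma 1, $\delta$ is an associate of $d_{s+1}$. After absorbing a unit into $z$, we may take $\delta=d_{s+1}$. After multiplying $w$ and $z$ by a unit, we may assume $z_k\in Z(R)$.

By Lemma 1, $w_i=d_iy_i$ for $i\le s$. Subtracting multiples of $\psi_ie_i=a_id_ie_i$ from $w$, we arrange that $y_i\in K(a_i)$. None of these changes alters $L$, so Lemma 1, applied to the new $w$, gives (1). Thus $\eta=(y,z)$ lies in $Y(\Psi,\Phi)$, and $L=N(\eta)R^k$.

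*Injectivity.* Suppose $(y,z)$ and $(y',z')$ give the same module, and take $u$ as in (4). Then $z'=uz$. Since $z_k,z'_k\in Z(R)\setminus\{0\}$, we get $u=1$ and $z'=z$. Hence $d_iy_i'\equiv d_iy_i\pmod{a_id_i}$. So $y_i'\equiv y_i\pmod{a_i}$, and therefore $y_i'=y_i$. ∎

**Lemma 3.** *The map $(\Gamma,\eta)\mapsto L=T(\Gamma,\eta)\Gamma_nR^n$ is a bijection from the set of all pairs with $\Gamma$ a pattern and $\eta\in Y(\Gamma)$ to the set of finitely generated submodules of $R^n$. Moreover, $\Gamma_k$ is the type of $L\cap R^k$ in $R^k$.*

*Proof.* We use induction on $n$. The case $n=0$ is trivial.

By (F2), we can sort the finitely generated submodules $L\subseteq R^n$ according to the finitely generated submodule $L'=L\cap R^{n-1}$. By induction, each $L'$ equals $T'\Gamma_{n-1}R^{n-1}$, with $T'=T(\Gamma',\eta')$, for a unique pair $(\Gamma',\eta')$ of length $n-1$.

Fix $L'$ and a type $\Gamma_n$. The automorphism $T'\oplus1$ of $R^n$ preserves $R^{n-1}$ and preserves types. So it maps $\mathcal E(\Gamma_{n-1},\Gamma_n)$ bijectively onto the set of submodules $L$ of type $\Gamma_n$ with $L\cap R^{n-1}=L'$.

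By Lemma 2, this set is empty unless $\Gamma_{n-1}\prec\Gamma_n$. In that case, Lemma 2 and (2) show that its members are, without repetition,
$$(T'\oplus1)\,U(\eta_n)\,\Gamma_nR^n,\qquad\eta_n\in Y(\Gamma_{n-1},\Gamma_n).$$
Since $(T'\oplus1)U(\eta_n)=T(\Gamma,\eta)$, the map is a bijection. The last assertion follows by induction, because $L\cap R^k=L'\cap R^k$ for $k<n$. ∎

**Lemma 4.** *Let $L\subseteq R^n$ correspond to $(\Gamma,\eta)$, and let $E=(\varepsilon_1,\dots,\varepsilon_n)$ be a type. Then $ER^n\subseteq L$ if and only if $\gamma_{kk}\mid\varepsilon_k$ for all $k$.*

*Proof.* We have $\varepsilon_j\mid\varepsilon_k$ for $j\le k$, so $ER^n=\sum_k\varepsilon_kR^k$. Hence $ER^n\subseteq L$ if and only if, for each $k$, the element $\varepsilon_k$ annihilates
$$R^k/(L\cap R^k)\cong\bigoplus_{i=1}^k R/\gamma_{ki}R.$$
The annihilator of this module is $\gamma_{kk}R$. ∎

*Proof of Theorem A.* We have $PAR^n=ER^n$. By (F1) and (F3), the map $B\mapsto PBR^n$ therefore induces a bijection between:

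- the right-associate classes of left divisors of $A$ with Smith form $\Phi$;
- the finitely generated submodules of $R^n$ of type $\Phi$ that contain $ER^n$.

By Lemmas 3 and 4, these submodules are the modules $T(\Gamma,\eta)\Phi R^n$ with $(\Gamma,\eta)\in\Omega(E,\Phi)$, each occurring once. This proves parts 1 and 2.

An invertible matrix $X$ lies in $\mathbf L(E,\Phi)$ if and only if $X^{-1}\Phi$ is a left divisor of $E$. Also, $X^{-1}\Phi$ and $X'^{-1}\Phi$ are right associates if and only if $X'X^{-1}\in\mathbf G_\Phi$. So part 3 is the case $A=E$, $P=I$ of parts 1 and 2. ∎

## 4. Examples and sharpness

**Example 1.** Let $\Phi=(1,\dots,1,\varphi)$ with $\varphi\ne0$. The patterns ending in $\Phi$ have rows $\Gamma_k=(1,\dots,1,g_k)$. The classes of left divisors of $A$ with Smith form $\Phi$ therefore correspond bijectively to the following data:

- a chain $g_1\mid g_2\mid\dots\mid g_n=\varphi$ in $Z(R)$ with $g_k\mid\varepsilon_k$ for all $k$;
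- elements $t_k\in K(g_k)$, for $1\le k<n$, with $(g_k,\,t_k,\,g_{k+1}/g_k)=1$.

This covers the case treated in [16, §7.2], without any stable range hypothesis.

**Example 2.** Take $R=\mathbb Z$, $E=(1,2,120,7200)$ and $\Phi=(1,1,8,48)$, as in [16, Example 5.3]. The Kazimirskii set has 12 elements, and it is shown there to be incomplete.

The patterns allowed by Theorem A are
$$(1),\quad(1,u),\quad(1,v,t),\quad\Phi,\qquad\text{with } v\mid u\mid2\text{ and }t\in\{8,24\}.$$
In each of them, the first three parameter sets have one element. At the last step,
$$\alpha=(1,\,v,\,t/8),\qquad\beta=(1,\,8/v,\,48/t).$$
Condition (1) determines $y_2$ and leaves $y_3$ free modulo $vt/8$. So there are exactly $(1+1+2)(1+3)=16$ classes of divisors.

**Example 3.** Take $R=\mathbb Z$, $A=0$ and $\Phi=(1,3,6)$. The standard skeletons in [16, Example 7.2] give 72 classes.

The possible rows $\Gamma_2$ are $(1,3)$, $(1,6)$, $(3,3)$ and $(3,6)$. They admit $4$, $12$, $1$ and $3$ choices of $(\Gamma_1,\eta_2)$, respectively. The corresponding sets $Y(\Gamma_2,\Phi)$ have $1$, $2$, $9$ and $18$ elements. So the full list has $4+24+9+54=91$ classes.

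**Sharpness.** Apart from the systems of representatives, the only choices in the construction are the matrices $U(\eta)$. They cannot be obtained from the Bézout property alone.

Indeed, already for $k=2$, condition (2) requires diagonalizing the matrices $\left(\begin{smallmatrix}\alpha&y\\0&\beta\end{smallmatrix}\right)$ with $\alpha\beta\neq0$ and $(\alpha,y,\beta)=1$. By Kaplansky's criterion [7], a Bézout domain over which all these matrices have Smith forms is an elementary divisor domain. Hägg and Mörtberg [5] have constructed a Bézout domain that is not an elementary divisor domain. So the hypothesis on $R$ in Theorem A cannot be weakened to "Bézout domain".

## 5. Proof of Theorem B

Now $R$ is any associative ring with identity, and $R^n$ is the right module of columns. As in Warfield's approach to Vaserstein's theorem [17], we restate the problem in terms of generators of modules. The additional difficulty is to keep the vector $c$ nonzero during the induction.

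For $n,p\ge1$, consider the following property.

> $H(n,p)$: Let $a_1,\dots,a_p,c\in R^n$ with $c\ne0$, and let $N$ be a submodule with $\sum a_iR+N+cR=R^n$. Then there are $b_1,\dots,b_p\in N$ with $\sum(a_i+b_i)R+cR=R^n$.

**Lemma 5.** *The ring $M_n(R)$ satisfies $(\mathrm{AS}_m)$ if and only if $H(n,mn)$ holds. Also, $H(1,m)$ implies $H(1,m+1)$.*

*Proof.* A family of matrices generates $M_n(R)$ as a right ideal if and only if their columns generate $R^n$.

Assume $H(n,mn)$. Let $A_1,\dots,A_m,B,C$ generate $M_n(R)$ as a right ideal, with $C\ne0$. Apply $H(n,mn)$ to the columns of the $A_i$, a nonzero column $c$ of $C$, and $N=BR^n+CR^n$. We obtain matrices $A_i+BX_i+CY_i$ whose columns, together with $c$, generate $R^n$. Then the matrices $A_i+BX_i$ and $C$ generate $M_n(R)$ as a right ideal.

Conversely, assume $(\mathrm{AS}_m)$ for $M_n(R)$, and take $a_1,\dots,a_{mn},c,N$ as in $H(n,mn)$. Arrange the $a_i$ as the columns of matrices $A_1,\dots,A_m$, and let $C=(c,0,\dots,0)$. For each $j$ choose $v_j\in N$ with $e_j-v_j\in\sum a_iR+cR$, and let $B=(v_1,\dots,v_n)$. Condition $(\mathrm{AS}_m)$ applies and gives matrices $X_i$. The columns of the matrices $BX_i$ are the required elements of $N$.

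For the last assertion, apply $H(1,m)$ to $a_1,\dots,a_m$ and the submodule $N+a_{m+1}R$. Then discard the added multiples of $a_{m+1}$, and take $b_{m+1}=0$. ∎

**Lemma 6.** *For all $m,n\ge1$, the properties $H(n,m+n-1)$ and $H(1,m)$ are equivalent.*

*Proof.* Assume $H(n,m+n-1)$. Let $\sum_{j\le m}a_jR+N+cR=R$ with $c\ne0$. Apply the hypothesis to the vectors $e_1,\dots,e_{n-1},e_na_1,\dots,e_na_m$, the submodule $e_nN$ and the vector $e_nc$. We get generators of $R^n$ of the form
$$e_i+e_nb_i'\ \ (i<n),\qquad e_n(a_j+b_j)\ \ (j\le m),\qquad e_nc,$$
with $b_i',b_j\in N$. When $e_n$ is expressed in terms of them, the first $n-1$ coefficients must vanish. Hence $\sum(a_j+b_j)R+cR=R$.

Now assume $H(1,m)$. We prove $H(n,p)$ for $p=m+n-1$ by induction on $n$. Let $n\ge2$, so that $p>m$, and take $a_1,\dots,a_p,c,N$ as in $H(n,p)$.

Adding multiples of $c$ to the $b_i$ does not affect the conclusion. So we may replace $N$ by $N+cR$ and assume that $c\in N$. We use two kinds of *moves*:
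$$a_i\mapsto a_i+b\quad(b\in N),\qquad\qquad a_i\mapsto a_i+a_jr\quad(j\ne i,\ r\in R).$$
Moves are invertible and preserve the equality $\sum a_iR+N=R^n$. They also preserve the existence of a solution $(b_1,\dots,b_p)$: replace $b_i$ by $b_i-b$ or by $b_i+b_jr$, respectively. So we may apply them freely.

After permuting coordinates, assume that $c_1\ne0$. Let $\lambda:R^n\to R$ be the first coordinate, and let $F=\ker\lambda\cong R^{n-1}$.

*Step 1: we arrange that $\lambda(a_p)=1$ and $a_1,\dots,a_{p-1}\in F$.*

Apply $H(1,m)$ to $\lambda(a_1),\dots,\lambda(a_m)$, the element $c_1$, and the right ideal $\lambda\bigl(N+\sum_{i>m}a_iR\bigr)$. After the corresponding moves on $a_1,\dots,a_m$, we have
$$\sum_{i\le m}\lambda(a_i)R+c_1R=R.$$
By adding a combination of $a_1,\dots,a_m,c$ to $a_p$, we can now make $\lambda(a_p)=1$. Then replace $a_i$ by $a_i-a_p\lambda(a_i)$ for each $i<p$.

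Whenever the conclusion of Step 1 holds, the map $\pi(v)=v-a_p\lambda(v)$ is a projection of $R^n$ onto $F$ with kernel $a_pR$. Consequently
$$F=\sum_{i<p}a_iR+\pi(N).\tag{5}$$

*Step 2: we arrange in addition that $\pi(c)\ne0$.*

Suppose that $\pi(c)=0$, that is, $c=a_pc_1$. We first ensure that
$$a_irc_1\ne0\quad\text{for some }i<p\text{ and some }r\in R.\tag{6}$$
Suppose (6) fails. By (5), we can write $e_2=\sum_{i<p}a_ir_i+\pi(b)$ with $b\in N$. Multiplying on the right by $c_1$ gives $\pi(b)c_1=e_2c_1\ne0$. Use two moves to replace $a_1$ by
$$a_1+\pi(b)=a_1+b-a_p\lambda(b)\in F.$$
Now (6) holds with $i=1$ and $r=1$.

With $i$ and $r$ as in (6), replace $a_p$ by $a_p+a_ir$. The conclusion of Step 1 still holds. For the new projection, $\pi(c)=-a_irc_1\ne0$.

*Step 3: induction.*

By (5) and $H(n-1,p-1)$, there are $b_1,\dots,b_{p-1}\in N$ with
$$\sum_{i<p}\bigl(a_i+\pi(b_i)\bigr)R+\pi(c)R=F.$$
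Put $b_p=0$. The submodule $\sum_{i\le p}(a_i+b_i)R+cR$ contains $\ker\pi=a_pR$, and $\pi$ maps it onto $F$. So it equals $R^n$. ∎

### Proof of part 1

By Lemmas 5 and 6, $M_n(R)$ satisfies $(\mathrm{AS}_m)$ if and only if $H(1,(m-1)n+1)$ holds. By Lemma 5 with $n=1$, this is equivalent to
$$(m-1)n+1\ge\operatorname{asr}(R).$$
The least such $m$ is given by the stated formula. If $\operatorname{asr}(R)=\infty$, there is no such $m$. ∎

### Proof of part 2

Put $f=1-e$. Let $a,b,c\in eRe$, with $c\ne0$, generate $eRe$ as a right ideal. The right ideal $(a+f)R+bR+cR$ contains $a=(a+f)e$ and $f=(a+f)f$, so it equals $R$. By hypothesis, there are $t,x,y\in R$ with
$$(a+f+bt)x+cy=e.$$
Multiplying on the left by $f$ gives $fx=0$, so $x=ex$. Multiplying on the right by $e$ then gives
$$(a+b\cdot ete)(exe)+c(eye)=e.$$
So $eRe$ has stable range 1.5.

Every ring Morita equivalent to $R$ is isomorphic to $eM_n(R)e$ for some $n$ and some idempotent $e$ [10, §18]. Together with part 1, this gives Morita invariance. ∎

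### Proof of part 3

Let $\Bbbk$ be a field with an endomorphism $\sigma$ that is not surjective. Let $R=\Bbbk[x;\sigma]$ be the skew polynomial ring, with coefficients written on the left and $xt=\sigma(t)x$ for $t\in\Bbbk$. This ring is a domain.

*The ring $R$ does not have stable range 1.5.* The right ideal $xR$ consists of the polynomials with zero constant term and all coefficients in $\sigma(\Bbbk)$. We claim that
$$gR+xR=R\quad\Longrightarrow\quad g\in\Bbbk+xR.\tag{7}$$

Suppose $g\notin\Bbbk+xR$. After subtracting an element of $xR$, we may assume that $g$ has degree $d\ge1$ and leading coefficient $g_d\notin\sigma(\Bbbk)$. Let $h\ne0$ have leading coefficient $t$. Then $gh$ has positive degree, and its leading coefficient $g_d\sigma^d(t)$ lies outside $\sigma(\Bbbk)$. So $gh\notin1+xR$, which proves (7).

Choose $u\in\Bbbk\setminus\sigma(\Bbbk)$, and put
$$a=1+ux,\qquad b=(ux)^2,\qquad c=x.$$
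Then $a(1-ux)+b=1$. For every $r\in R$, the coefficient of $x$ in $a+br$ is $u$. By (7), $(a+br)R+cR\ne R$.

*The opposite ring has stable range 1.5.* For $c\ne0$, division with remainder shows that the left module $R/Rc$ is finite-dimensional over $\Bbbk$. So it has finite length. It therefore suffices to prove the following standard fact: if $M$ is a cyclic left module of finite length and $M=Ra+N$, then some element of $a+N$ generates $M$.

An element generates $M$ if and only if it generates $M/\operatorname{rad}M$. So we may assume that $M$ is semisimple. Write $M=Ra\oplus N'$ with $N'\subseteq N$. Let $g$ generate $M$, and put $V=R(a,g)\subseteq M\oplus M$.

The first projection $\rho:V\to Ra$ is onto. So $V=V_1\oplus V_0$, where $V_0=\ker\rho$ and $\rho$ maps $V_1$ isomorphically onto $Ra$. The second projection maps $V$ onto $M\cong V_1\oplus N'$. Comparing the multiplicities of the simple summands gives a surjection $V_0\to N'$. Extend it by zero on $V_1$ to a map $\theta:V\to N'$.

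The map $\rho+\theta:V\to M$ is onto. Hence the image $a+\theta(a,g)\in a+N$ of the generator $(a,g)$ generates $M$. ∎
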